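\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{mathrsfs}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\PP}{\mathbb P}
\newcommand{\sO}{\mathscr O}
\newcommand{\sI}{\mathscr I}
\newcommand{\sE}{\mathscr E}
\newcommand{\sF}{\mathscr F}
\newcommand{\sN}{\mathscr N}
\newcommand{\sQ}{\mathscr Q}
\newcommand{\sV}{\mathscr V}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{On the lifting problem in $\mathbb P^r$ in arbitrary codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

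\begin{abstract}
Let $X\subset\PP^r$ be an integral variety of codimension $c$ and degree $d$ in characteristic $0$, and let $Y$ be its general hyperplane section. Assume that some hypersurface of degree $s$ through $Y$ does not lift to one through $X$, and that no larger variety has its hyperplane section on the same hypersurfaces of degree $s$. We prove that, for $s$ large with respect to $r$, the largest possible value of $d$ is a monic polynomial of degree $c$ in $s$. For curves this polynomial is $s^{r-1}+s^{r-3}+s^{r-5}+\cdots$, and the extremal curves are zero loci of sections of null correlation sheaves. This extends the sharp form of Laudal's generalized trisecant lemma from $\PP^3$ to $\PP^r$. We also give bounds that hold for every $s$, one of them in every characteristic.
\end{abstract}

\maketitle

\section{Introduction}

Let $X\subset\PP^r_k$, with $k$ algebraically closed, be an integral variety of dimension $n\ge1$, codimension $c$ and degree $d$, and let $Y=X\cap H$ be its general hyperplane section. One says that $X$ has a \emph{sporadic zero} of degree $s$ if the restriction map $H^0\sI_X(s)\to H^0\sI_Y(s)$ is not surjective. The lifting problem asks what a sporadic zero implies about $d$. Unless stated otherwise, $\operatorname{char}k=0$.

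For curves in $\PP^3$ the answer is the generalized trisecant lemma of Laudal \cite{L}, whose sharp form $d\le s^2+1$ is due to Gruson and Peskine \cite{GP} (see also \cite{St}). For surfaces in $\PP^4$ lying on no hypersurface of degree $s$, the sharp bound is $s^2-s+2$ \cite{MR,Me}. Mezzetti \cite{Me} conjectured a formula for all varieties of codimension $2$, and further bounds in that codimension are in \cite{T,V,Rog}. In characteristic $p$, Bonacini treated curves in $\PP^3$ \cite{B1} and proved $d\le s^2$ for surfaces in $\PP^4$ \cite{B2}. In higher codimension, Huneke and Ulrich \cite{HU} gave a lifting criterion in terms of socle degrees, and Chiantini and Ciliberto \cite{CC} gave degree conditions for lifting a family of subvarieties through the linear sections of $X$. The problem of finding an analogue of Laudal's lemma for curves in $\PP^r$ is raised again in \cite[\S5.3]{CF}.

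For $c>2$ a sporadic zero does not bound $d$. For instance, a curve of large degree on the Veronese surface in $\PP^4$ lies on no quadric, while its hyperplane section does. What can be bounded is the degree of the variety responsible for the failure. We call $X$ \emph{$s$-maximal} if there is no integral variety $W\supsetneq X$ with $H^0\sI_{W\cap H}(s)=H^0\sI_Y(s)$. Every $X$ lies on an $s$-maximal variety with the same forms of degree $s$ on $H$, and in codimension $2$ a variety with a sporadic zero of degree $s$ is automatically $s$-maximal. For $r\ge4$, $s\ge s_0(r)$ and $X$ $s$-maximal, we prove the following.
\begin{enumerate}
\item If $X$ is a curve, then
\[
d\le s^{r-1}+s^{r-3}+s^{r-5}+\cdots,
\]
where the sum ends with $s$ or $1$. Equality forces $X$ to be the zero curve of a section of a twisted null correlation sheaf (Theorem~\ref{T:curves}), and it is attained (Example~\ref{ex:sharp}).
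\item For all $n\ge 1$ and $c\ge 2$, the largest degree of such an $X$ with a sporadic zero of degree $s$ is a polynomial $P_{n,c}(s)$. If $n\ge2$, then $P_{n,c}(s)=s^c-\kappa_{n,c}s^{c-1}+\cdots$ with $1\le\kappa_{n,c}\le n-1$ (Theorem~\ref{T:poly}).
\end{enumerate}
Corollary~\ref{C} restates these results as a lifting theorem for arbitrary integral curves. Both come from Theorem~\ref{T:structure}, which shows that $s$-maximal varieties of nearly extremal degree arise from a bounded family of reflexive sheaves.

We do not compute $s_0(r)$, and we do not determine $P_{n,c}$ completely for $n\ge2$. For every $s$, Theorem~\ref{T:all} gives $d\le 1!\,2!\cdots c!\,s^c$, and it gives $d\le s^c$ in any characteristic when $n\ge c$. The last statement contains the bound $d\le s^2$ of \cite{B2}.

\section{Hilbert function of points in $\PP^c$}

In this section $A=\mathbb F[x_0,\dots,x_\nu]$, where $\nu\ge2$ and $\mathbb F$ is a field of characteristic $0$. Throughout the paper, primes of polynomial rings are homogeneous and different from the irrelevant ideal. We use B\'ezout's theorem in the following forms \cite[\S\S12.2--12.3]{F}.
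\begin{itemize}
\item[(B1)] If $\fq\subset\fp$ are primes of heights $i\le c$ and $\fp$ is minimal over $\fq+(g_{i+1},\dots,g_c)$, then $\deg\fp\le\deg\fq\prod\deg g_j$. If $\fq=0$, the left side can be multiplied by the length of $A_\fp/(g_1,\dots,g_c)$.
\item[(B2)] A section of a globally generated bundle $\sV$ of rank $c$ on a projective variety of dimension $c$ has at most $c_c(\sV)$ isolated zeros. If it has exactly this many, the variety is $\PP^c$ and $\sV(-1)$ is globally generated, then it has no other zeros.
\end{itemize}

The next lemma allows excess intersection away from $Z$. Its proof applies the rank argument of Croot, Lev and Pach \cite{CLP} to the classical Bezoutian.

\begin{lemma}\label{L:HF}
Let $Z\subset\PP^c$ be a set of $d$ points at which $c$ hypersurfaces $g_1,\dots,g_c$ of degree $D$ meet transversally. Let $H_{ci}$ be the Hilbert function of a complete intersection of $c$ hypersurfaces of degree $D$. Then $H_Z(t)\ge H_{ci}(t)-(D^c-d)$ for every $t$.
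\end{lemma}
\begin{proof}
Transversal zeros persist under a general deformation of the $g_i$, so $H_Z\le H_{ci}$ by semicontinuity. Choose affine coordinates on a chart containing $Z$ and write $g_i(x)-g_i(y)=\sum_jb_{ij}(x,y)(x_j-y_j)$, with $\deg b_{ij}\le D-1$. The polynomial $B=\det(b_{ij})$ has degree at most $\sigma=c(D-1)$. For $z\ne z'$ in $Z$ we have $B(z,z')=0$, while $B(z,z)$ is the nonzero Jacobian determinant. So the matrix $(B(z,z'))$ has rank $d$.

Each monomial of $B$ has degree at most $t$ in $x$ or at most $\sigma-1-t$ in $y$. Therefore
\[
d\le H_Z(t)+H_Z(\sigma-1-t)\le H_Z(t)+H_{ci}(\sigma-1-t)=H_Z(t)+D^c-H_{ci}(t),
\]
where the equality is the symmetry of the $h$-vector of a complete intersection.
\end{proof}

\begin{proposition}\label{P:key}
Given $\nu$ and $\kappa$, there are $D_0$ and $e_0$ with the following property. Let $D\ge D_0$, let $\fp\subset A$ be a prime of height $c$ and degree $d\ge D^c-\kappa D^{c-1}$, and let $g_1,\dots,g_c\in\fp_D$ generate $\fp A_\fp$. Then:
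\begin{enumerate}
\item $\fp$ contains no nonzero form of degree $\le D/2$, and the $g_i$ have no nonzero syzygy with coefficients of degree $\le D/2$;
\item there is a form $\Delta\notin\fp$ of degree $\le e_0$ such that $\Delta\fp_t\subset(g_1,\dots,g_c)$ for all $t\le 11D/10$.
\end{enumerate}
\end{proposition}
\begin{proof}
We can assume $d>D^c/2$. A nonzero form of degree $a$ in $\fp$ gives $d\le aD^{c-1}$ by (B1), so $a>D/2$. The coefficients of a syzygy belong to $\fp$, because the $g_i$ are a basis of $\fp A_\fp/\fp^2A_\fp$. This proves (1).

Let $\fb=(g_1,\dots,g_c)$. By (1), $A/\fb$ has the Hilbert function of a complete intersection in degrees $\le3D/2$. The first difference of the Hilbert function of a reduced scheme is at least the Hilbert function of its general hyperplane section. Extending scalars, cutting $\nu-c$ times and applying Lemma~\ref{L:HF}, we get
\begin{equation}\label{eq:HF}
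\dim(\fp/\fb)_t\le(D^c-d)\binom{t+\nu-c}{\nu-c}\le CD^{\nu-1}\qquad(0\le t\le3D/2),
\end{equation}
where $C$ depends only on $\nu$ and $\kappa$.

Let $m=\lfloor D/10\rfloor$ and let $u\in\fp_t$ with $t\le D+m$. By \eqref{eq:HF},
\[
\dim\bigl(A/(\fb:u)\bigr)_m\le CD^{\nu-1}<\dim A_m .
\]
So $au=\sum a_ig_i$ for some nonzero $a\in A_m$. By (1), the vector $\rho(u)=(a_1/a,\dots,a_c/a)$ does not depend on this relation. If $\Delta_u$ is its least common denominator, it follows that $(\fb:u)_m=(\Delta_u)_m$. Hence
\[
CD^{\nu-1}\ge\dim(A/\Delta_u)_m\ge\frac{\deg\Delta_u}{m+1}\binom{m+\nu}{\nu}\ge\deg\Delta_u\cdot\frac{m^{\nu-1}}{\nu!},
\]
and $\deg\Delta_u$ is at most a constant $e_0$.

By (1), $\rho$ is linear and commutes with multiplication by forms in this range of degrees. Choose $u\in\fp_{D+m}$ with $\deg\Delta_u$ maximal and put $\Delta=\Delta_u$. For $u'\in\fp_{D+m}$ and a general scalar $\mu$, the denominator of $\rho(u)+\mu\rho(u')$ is the least common multiple of $\Delta$ and $\Delta_{u'}$. So $\Delta_{u'}$ divides $\Delta$. The same holds for $u'$ of lower degree, as one sees by multiplying it by a power of a general linear form. Finally $\Delta\notin\fp$ by (1).
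\end{proof}

We keep the notation $\rho(u)\in\Delta^{-1}A^c$. These vectors will generate sheaves of the following kind.

\begin{definition}
A reflexive sheaf $\sE$ of rank $c\le\nu$ on $\PP^\nu$ has \emph{complexity at most $b$} if it is the reflexive hull of a subsheaf $\sF\subset\sO(b)^c$ such that $\sF(b)$ is globally generated.
\end{definition}

\begin{remark}\label{R:bounded}
Every reflexive sheaf has finite complexity. By Hermann's theorem \cite{He}, the kernel of a matrix of forms is generated in degrees bounded in terms of $\nu$, the size of the matrix and the degrees of its entries. Applying this repeatedly, we see that the graded module of $\sE$, its dual and its Ext modules have presentations bounded in terms of $\nu$ and $b$. Moreover $\bigoplus_lH^1\sE(l)$ has finite length, since $\sE$ is reflexive, and it is dual to one of these Ext modules. So there is $m=m(\nu,b)$ such that $\sE^\vee(m)$ is globally generated, $|c_1(\sE)|\le m$ and $\sum_lh^1\sE(l)\le m$.
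\end{remark}

\begin{lemma}\label{L:P}
Let $\sE$ be a reflexive sheaf of rank $c<r$ and complexity at most $b$ on $\PP^r_k$, and let $\mathcal U$ be the open set where it is locally free. There is a polynomial
\[
P_\sE(s)=s^c-c_1(\sE)s^{c-1}+\cdots\in\mathbb Z[s],
\]
with coefficients bounded in terms of $r$ and $b$, such that for $s$ large in terms of $r$ and $b$:
\begin{enumerate}
\item for every $\eps\colon\sE\to\sO(s)$, each component of codimension $c$ of the zero locus of $\eps$ in $\mathcal U$ has degree at most $P_\sE(s)$;
\item for general $\eps$, the zero scheme in $\mathcal U$ is smooth and irreducible, of codimension $c$ and degree $P_\sE(s)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $m$ be as in Remark~\ref{R:bounded}. Take a resolution $\pi\colon\widetilde\PP\to\PP^r$, an isomorphism over $\mathcal U$, on which $\sV=\pi^\star(\sE^\vee(m))/\text{torsion}$ is locally free. Let $\eta$ be the pullback of the hyperplane class and put
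\[
P_\sE(s)=c_c\bigl(\sV((s-m)\eta)\bigr)\eta^{r-c}=\sum_{i=0}^c(s-m)^{c-i}c_i(\sV)\eta^{r-i}.
\]
A general line lies in $\mathcal U$, so $c_1(\sV)\eta^{r-1}=cm-c_1(\sE)$. Since $\sV$ is globally generated, Pieri's formula and the Hodge inequalities \cite[\S1.6]{Laz} give
\[
0\le c_i(\sV)\eta^{r-i}\le c_1(\sV)^i\eta^{r-i}\le(cm-c_1(\sE))^i .
\]
This proves the assertions on the coefficients. Statement (1) is (B2) on the preimage of a general $\PP^c$.

Let $s>m$ and $P_\sE(s)>0$. The sections of $\sE^\vee(s)$ generate $\sV((s-m)\eta)$, so Bertini's theorem gives all of (2) except irreducibility. These sections take arbitrary values at any two distinct points of $\mathcal U$. Hence the triples $(x,y,\eps)$, with $x\ne y$ in $\mathcal U$ and $\eps(x)=\eps(y)=0$, form an irreducible variety. If the general zero scheme were reducible, the pairs on the same component and the pairs on different components would give two disjoint nonempty open subsets of this variety.
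\end{proof}

\section{Derivations and incidence varieties}

Let $M\subset\check\PP^r\times\PP^r$ be the incidence variety. From now on $H$ is its generic fibre over $\check\PP^r$; the cohomology dimensions on $H$ are those of a general hyperplane. Put
\[
N=r-1,\quad S=k[x_0,\dots,x_r],\quad K=k(t_0,\dots,t_N),\quad R=K[x_0,\dots,x_N].
\]
Then $H=\operatorname{Proj}R\subset\PP^r_K$ has equation $\lambda=x_r-\sum t_ix_i=0$. We write $F\mapsto\bar F$ for the restriction $S\to R$. With $\partial_i=\partial/\partial t_i$, the derivations
\[
\delta_{ij}=x_i\partial_j-x_j\partial_i\qquad(0\le i,j\le N)
\]
of $R$ commute, raise degrees by $1$ and kill every $\bar F$. They are tangent to the fibres of $M\to\PP^r$. Differentiating along these fibres is the method of \cite{GP,CC,Me}, and we will iterate it. An ideal is \emph{stable} if it is preserved by all the $\delta_{ij}$. The minimal primes of a stable ideal are stable \cite{Se}.

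\begin{proposition}\label{P:stable}
For an integral variety $W\subset\PP^r$ of positive dimension, the saturated ideal $\fp_W\subset R$ of $W\cap H$ is a stable prime. Every stable prime arises in this way from a unique $W$.
\end{proposition}
\begin{proof}
The ring $R[x_i^{-1}]$ is a localization of the polynomial ring $S[x_i^{-1}][t_j:j\ne i]$, on which $x_i^{-1}\delta_{ij}$ is the partial derivative with respect to $t_j$. So $I_W$ extends to a stable prime. Conversely, in characteristic $0$ an ideal of a polynomial ring that is preserved by the partial derivatives is extended from the ring of coefficients.
\end{proof}

A \emph{connection} on a graded $R$-module, or on its sheaf, is a family of commuting operators $\nabla_{ij}=-\nabla_{ji}$ of degree $1$ that satisfy the Leibniz rule with respect to $\delta_{ij}$ and the relations
\begin{equation}\label{eq:cyc}
x_i\nabla_{jl}+x_j\nabla_{li}+x_l\nabla_{ij}=0.
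\end{equation}
The restriction $\sE_H$ of a coherent sheaf $\sE$ on $\PP^r$ has the connection $1\otimes\delta_{ij}$. If $\sE$ is reflexive, so is $\sE_H$, because $H\to\PP^r$ is flat.

By \eqref{eq:cyc}, each $f\in H^0\sE_H$ defines a map $\nabla f\colon\Omega_H(1)\to\sE_H$ sending $x_idx_j-x_jdx_i$ to $\nabla_{ij}f$. Let $\sF_j\subset\sE_H$ be the subsheaf generated by the derivatives of order $\le j$ of the elements of $H^0\sE_H$. Since the $\nabla_{ij}$ commute, $\sF_j/\sF_{j-1}$ is a quotient of a direct sum of copies of $S^j(\Omega_H(1))$.

\begin{definition}
A reflexive sheaf $\sE$ on $\PP^r$ is \emph{admissible} if $\sF_j$ has the same rank as $\sE$ for some $j$. It has a \emph{sporadic section} if $H^0\sE\otimes K\to H^0\sE_H$ is not surjective.
\end{definition}

\begin{example}\label{ex:sheaf}
The section $v=dx_r-\sum t_idx_i$ of $\Omega_{\PP^r}(1)|_H\cong\sO_H\oplus\Omega_H(1)$ and its derivatives $\nabla_{ij}v=x_jdx_i-x_idx_j$ generate this bundle. Let $1\le n\le r-2$. Since $\Omega_{\PP^r}(2)$ is globally generated, a general map $\sO(-1)^n\to\Omega_{\PP^r}(1)$ drops rank in codimension at least $r-n+1\ge3$. Its cokernel $\sE$ is therefore reflexive, of rank $r-n$ and with $c_1(\sE)=n-1$. It is admissible, and it has a sporadic section because $H^0\sE=0$. In rank $2$ these sheaves give the examples in \cite{Me}.
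\end{example}

A skew form $\omega\ne0$ on $k^{r+1}$ defines a map $\sO(-1)\to\Omega_{\PP^r}(1)$. Its cokernel is the \emph{null correlation sheaf} $\sN_\omega$. It is locally free exactly outside $\PP(\ker\omega)$, and it is reflexive if $\omega$ has rank at least $4$. A map $\sN_\omega\to\sO(s)$ is a vector $\theta$ of forms of degree $s$ with $\omega(x,\theta)=0$, taken modulo multiples of $x=(x_0,\dots,x_r)$.

\begin{lemma}\label{L:quot}
Let $\sQ$ be a quotient of rank $q<N$ of a direct sum of copies of $S^j(\Omega_H(1))$. Then $c_1(\sQ)\ge0$. If $\sQ$ is a torsion free quotient of $\Omega_H(1)$ with $c_1(\sQ)=0$ and $1\le q\le N-2$, then over $\overline K$ it is trivial outside a linear space of codimension at least $3$.
\end{lemma}
\begin{proof}
We work over $\overline K$, write $H=\PP(V)$ for the space of lines in $V$, and assume $\sQ$ torsion free. At a general point $x$, the fibre of $\sQ^\vee$ is a $q$-dimensional space of tuples of polynomials in $S^j(V/x)$. A nonzero tuple has finitely many linear factors. Since $q-1<N-1$, a general vector of $V/x$ divides no nonzero element of this space. Thus on a general line $L=\PP(V')$ the natural map from $\sQ^\vee|_L$ to a sum of copies of $S^j(V/V')\otimes\sO_L$ is injective. So $c_1(\sQ)\ge0$.

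In the second case, let $V_x\subset V$ be the preimage of the fibre of $\sQ^\vee$ in $V/x$; it has dimension $q+1$. The image of $\sQ^\vee|_L$ in $V/V'\otimes\sO_L$ has degree $0$, so it is a constant subbundle. Hence $V_x+y=V_y+x$ for general $x,y$, and $V_0=V_x\cap V_y$ has dimension $q$.

A general $z$ lies outside $V_x+V_y$, which has dimension $q+2\le N$. So the hyperplanes $V_z\cap V_x$ and $V_z\cap V_y$ of $V_z$ coincide, and $V_z=V_0+z$. Therefore $\sQ$ is the image of $\Omega_H(1)\to V_0^\vee\otimes\sO_H$. This map is surjective outside $\PP(V_0)$, which has codimension $N-q+1\ge3$.
\end{proof}

The next result is a variant of the restriction theorems of Barth \cite{Ba} and Maruyama \cite{Ma}.

\begin{theorem}\label{T:sheaves}
Let $r\ge4$ and let $\sE$ be an admissible sheaf of rank $c<r$. Then $c_1(\sE)\ge0$. If $c_1(\sE)=0$, then either $\sE\cong\sO^c$, or $c=r-1$ and $\sE\cong\sN_\omega$ with $\omega$ of rank at least $4$.
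\end{theorem}
\begin{proof}
The sheaf $\sF_0$ is globally generated and has positive rank, so $\sF_j/\sF_{j-1}$ has rank less than $N$ for $j\ge1$. Filtering by the images of the $\sF_j$ and using Lemma~\ref{L:quot}, we see that every quotient of $\sE_H$ has $c_1\ge0$. In particular $c_1(\sE)\ge0$.

Let $c_1(\sE)=0$, so that $\sE_H$ is semistable. In a torsion free semistable sheaf of degree $0$, a subsheaf $\sO^a$ is saturated, because it is reflexive and agrees with its saturation in codimension $1$. It follows that the evaluation map on global sections is injective with saturated image. So $\sF_0=U\otimes\sO_H$, where $U=H^0\sE_H$, and $\sE_H/\sF_0$ is torsion free. The module $\Gamma=\bigoplus_lH^1\sE(l)\otimes K$ has finite length, and
\begin{equation}\label{eq:Gamma}
\Gamma/\lambda\Gamma\subset\textstyle\bigoplus_lH^1\sE_H(l).
\end{equation}
If $\sF_0=\sE_H$, then $\Gamma=0$ and all the sections lift. They give a map $\sO^c\to\sE$ that is an isomorphism outside a finite set, hence everywhere.

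Suppose that $\sF_0\ne\sE_H$. By admissibility, there is $f\in U$ such that the image $\sQ$ of $\nabla f$ in $\sE_H/\sF_0$ is nonzero. Its rank is $q\le c-\dim U\le N-1$, and $c_1(\sQ)=0$ by semistability and Lemma~\ref{L:quot}. If $q\le N-2$, then over $\overline K$ the sheaf $\sQ$ is trivial on an open set $H^\circ$ whose complement has codimension at least $3$. Since $H^1(H^\circ,\sO)=0$, its sections lift to $\sE_H$ on $H^\circ$, and they extend to $H$ by reflexivity. This contradicts $H^0\sF_0=U$. So $q=N-1$, $c=N$ and $U=Kf$.

The sheaf $\sF_1$ now has rank $c$ and degree $0$. So its reflexive hull is $\sE_H$, and there is an exact sequence
\begin{equation}\label{eq:F1}
0\to\sO_H(-1)\to\sO_H\oplus\Omega_H(1)\xrightarrow{(f,\nabla f)}\sF_1\to0.
\end{equation}
The first map is given by $N+2$ linear forms. If they span a space of dimension $a$, then $h^0\sE_H^\vee=N+2-a$. For $a\le2$ the semistable sheaf $\sE_H^\vee$ would be trivial. So $a\ge3$, and $\sF_1$ is reflexive and equal to $\sE_H$. Since $N\ge3$, sequence \eqref{eq:F1} shows that the right side of \eqref{eq:Gamma} has dimension $1$ and lies in degree $-1$.

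A nonzero section of $\sE$ would restrict to a generator of $U$ killed by $\nabla$, so $H^0\sE=0$. Thus $f$ gives a nonzero element of $\Gamma_{-1}$ killed by $\lambda$, and by \eqref{eq:Gamma} this element spans $\Gamma$. Hence $H^1\sE(-1)\ne0$ and $H^1\sE=0$, and the Euler sequence gives a nonzero map $\psi\colon\Omega_{\PP^r}(1)\to\sE$.

The map $\psi_H$ commutes with the connections. By Example~\ref{ex:sheaf}, $\psi_H(v)\ne0$ and the image of $\psi_H$ is $\sF_1=\sE_H$. So $\psi$ is surjective outside a finite set, its kernel is $\sO(-1)$, and its image is some $\sN_\omega$. Since $\sE$ is locally free in codimension $2$, the rank of $\omega$ is at least $4$. Then $\sN_\omega$ is reflexive and equals $\sE$.
\end{proof}

\begin{lemma}\label{L:count}
Let $\omega$ have rank $2\mu\ge4$, let $s\ge1$, and let the curve $X\not\subset\PP(\ker\omega)$ be a generically reduced component of the zero scheme of $\theta\colon\sN_\omega\to\sO(s)$. Then
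\[
\deg X\le s^{r-1}+s^{r-3}+\dots+s^{r+1-2\mu}.
\]
\end{lemma}
\begin{proof}
Write $x=(y,z)$ and $\theta=(\theta',\theta'')$, where $\ker\omega$ is given by $y=0$. The relation $\omega(y,\theta')=0$ is a combination of Koszul relations, so $\theta'=\Theta y$ for a matrix $\Theta$ of forms of degree $s-1$.

Let $\sN=y^\perp/y$ be the null correlation bundle on $\PP^{2\mu-1}$. It has rank $2\mu-2$ and total Chern class $(1-\eta^2)^{-1}$, and $\sN(1)$ is globally generated. Where $y\ne0$, the vector $\theta'$ is a section of the pullback of $\sN$ twisted by $\sO(s)$. This bundle is a quotient of $\sN_\omega^\vee(s)$, so $\theta'$ vanishes transversally at the generic point of $X$. Let $T$ be the component of its zero locus through $X$. A general $\PP^{2\mu-2}$ misses $\PP(\ker\omega)$, and (B2) gives
\[
\deg T\le s^{2\mu-2}+s^{2\mu-4}+\dots+1 .
\]

On $T$ we have $\theta'=\phi y$, where $\phi$ is an eigenvalue of $\Theta$. So $\phi$ is integral over the coordinate ring of $T$, and it is a section of $\sO(s-1)$ on the normalization. There $X$ is cut out generically by the $r+1-2\mu$ entries of $\theta''-\phi z$, which are sections of $\sO(s)$. Hence $\deg X\le s^{r+1-2\mu}\deg T$.
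\end{proof}

\section{Lifting problem}

Let $X\subset\PP^r$ be integral, of dimension $n\ge1$, codimension $c$ and degree $d$. Put $Y=X\cap H$ and $\fp=\fp_X$. A form in $\fp_t$ \emph{lifts} if it is a $K$-linear combination of forms $\bar F$ with $F\in(I_X)_t$. So $X$ has a sporadic zero of degree $s$ when some element of $\fp_s$ does not lift.

Let $\fa_j\subset\fp$ be the ideal generated by the derivatives of order $\le j$ of the elements of $\fp_s$ with respect to the $\delta_{il}$. It is generated in degrees $\le s+j$. By Proposition~\ref{P:stable}, $X$ is $s$-maximal if and only if no stable prime $\fq\subsetneq\fp$ contains $\fp_s$. Equivalently, $\fp$ is minimal over $\fa_j$ for some $j$.

\begin{remark}\label{R:max}
Choose an integral $W\supset X$ of largest dimension with $(\fp_W)_s=\fp_s$. Then $W$ is $s$-maximal. If $X$ has a sporadic zero of degree $s$, so does $W$, and therefore $\operatorname{codim}W\ge2$. An $s$-maximal variety with no sporadic zero of degree $s$ is a component of the zero locus of its equations of degree $s$, so it satisfies $d\le s^c$.
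\end{remark}

We begin with the bounds that hold for every $s$. The next lemma is a standard application of multiplier ideals; see \cite{CP} for related estimates.

\begin{lemma}\label{L:mult}
Let $\fq\subset R$ be a prime of height $i\ge1$ that is minimal over an ideal $\fb$ generated by forms of degree $D$. Then $\fq_{iD}$ generates $\fq R_\fq$.
\end{lemma}
\begin{proof}
Over $\overline K$, let $\gamma\le i$ be the log canonical threshold of $\fb$ at the generic points of $V(\fq)$, which are conjugate. At these points the multiplier ideal $\mathscr J=\mathscr J(\fb^\gamma)$ is proper and radical, so it equals the ideal of $V(\fq)$. Nadel's theorem \cite[Corollary~9.4.15]{Laz} gives $H^j\mathscr J(t)=0$ for $j>0$ and $t+N+1>\gamma D$. So $\mathscr J$ is $iD$-regular, and $\mathscr J(iD)$ is globally generated.
\end{proof}

\begin{theorem}\label{T:all}
Let $s\ge1$ and let $X$ be $s$-maximal, with $c\ge1$.
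\begin{enumerate}
\item The prime $\fp$ is minimal over $\fp_{c!s}$, and $d\le1!\,2!\cdots c!\,s^c$.
\item If $n\ge c$, then $d\le s^c$. This holds in every characteristic.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) We show by induction on $i\le c$ that $\fp_{i!s}R_\fp$ has height at least $i$. For $i=1$ this says that $\fp_s\ne0$, which follows from maximality. Let $\fq\subset\fp$ be a prime of height $i<c$ containing $\fp_{i!s}$. By induction it is minimal over $\fp_{i!s}$. It contains $\fp_s$, so it is not stable. By Lemma~\ref{L:mult} there is $g\in\fq$ of degree $i\cdot i!s$ with $\delta_{jl}g\notin\fq$ for some $j,l$. But $\delta_{jl}g\in\fp$, and its degree is at most $(i+1)!s$. So $\fq$ does not contain $\fp_{(i+1)!s}$, which completes the induction. We can now choose a system of parameters of $R_\fp$ of degrees $1!s,\dots,c!s$ and apply (B1).

(2) The argument extends the classical one of Roth \cite{Ro}. After clearing denominators, a basis of $\fp_s$ gives bihomogeneous forms on $M$. Let $B$ be their zero locus, and let $B_x$ be its fibre over $x\in\PP^r$, a subset of the space $\PP^{r-1}$ of hyperplanes through $x$. By maximality, $X$ is a component of the closed set $\Phi=\{x:B_x=\PP^{r-1}\}$.

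The hyperplanes containing a linear space $\Pi$ of dimension $c$ form a linear space $\Pi^\perp$ of dimension $n-1$. If $x\notin\Phi$, then $B_x^n$ has codimension at least $n$ in $(\PP^{r-1})^n$. So the condition $\Pi^\perp\subset B_x$ has codimension at least $n\ge c$ among the spaces $\Pi$ through $x$. Consequently a general $\Pi$ contains only finitely many $x\notin\Phi$ with $\Pi^\perp\subset B_x$.

Evaluating our forms at the points of $\Pi^\perp$ therefore gives forms of degree $s$ on $\Pi$ for which the $d$ points of $X\cap\Pi$ are isolated common zeros. So $d\le s^c$.
\end{proof}

Now fix $\kappa\ge0$ and assume that
\begin{equation}\label{eq:hyp}
X\text{ is $s$-maximal},\qquad c\ge2,\qquad d\ge s^c-\kappa s^{c-1}.
\end{equation}
Until the end of the proof of Theorem~\ref{T:structure}, the words \emph{bounded} and \emph{large} refer to constants depending only on $r$ and $\kappa$. The next proof counts multiplicities of derivatives, as in \cite{Ph,EKL}.

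\begin{lemma}\label{L:J}
There is a bounded $J$ such that, if $s$ is large and \eqref{eq:hyp} holds, then $\fp R_\fp$ is generated by $c$ forms $g_1,\dots,g_c\in\fa_J$ of degree $s+J$.
\end{lemma}
\begin{proof}
Let $m=2^{c+1}(c!)^c$ and $J=cm$. We can assume that $s\ge J$ and $d>(s+J)^c/2$. Suppose that $\fp$ is not minimal over $\fa_J$. The ideals $\fa_{jm}R_\fp$, for $0\le j\le c$, then have heights between $1$ and $c-1$. So two consecutive ones have the same height $i$, and there is a prime $\fq\subsetneq\fp$ of height $i$ that is minimal over both $\fa_{jm}$ and $\fa_{jm+m}$.

The inclusions
\[
\fa_{jm}R_\fq\subset\fa_{jm+1}R_\fq\subset\dots\subset\fa_{jm+m}R_\fq
\]
are strict. Otherwise one of these ideals would be stable, and so would $\fq$, contradicting maximality. Hence $R_\fq/\fa_{jm}R_\fq$ has length at least $m$, and $\deg\fq\le(2s)^i/m$ by (B1). Theorem~\ref{T:all}(1) and (B1) now give
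\[
d\le(c!s)^{c-i}\deg\fq\le 2^c(c!)^cs^c/m=s^c/2,
\]
a contradiction.

So $\fa_J$ contains a system of parameters $g_1,\dots,g_c$ of $R_\fp$ of degree $s+J$. Its colength is $1$, by (B1) and the inequality $d>(s+J)^c/2$.
\end{proof}

The next lemma says that sporadic zeros are killed by many forms of bounded degree. We prove it by extending a sheaf with a connection to the infinitesimal neighbourhoods of $H$, using the usual Taylor formula.

\begin{lemma}\label{L:lift}
There is a bounded $\ell\ge1$ such that, if $s$ is large and \eqref{eq:hyp} holds, then for each form $u\in\fp$ of degree $\le s+J$ the space $\{a\in R_\ell: au\text{ lifts}\}$ is nonzero and its elements have no common factor.
\end{lemma}
\begin{proof}
Let $D=s+J$. We have $d\ge D^c-\kappa'D^{c-1}$ with $\kappa'$ bounded, so Proposition~\ref{P:key} applies to the forms of Lemma~\ref{L:J} and gives $\Delta$ and $\rho$. Let $e_1,\dots,e_c$ be the standard basis of $\operatorname{Frac}(R)^c$. Define a linear map $\eps$ by $\eps(e_i)=g_i$, and give $e_i$ degree $J$, so that $\eps$ raises degrees by $s$. By Proposition~\ref{P:key}(1), $\eps$ is injective on $\Delta^{-2}R^c$ in bounded degrees.

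Let $E^{(b)}$ be the reflexive hull of the module generated by the $\rho(u)$ with $\deg u\le D+b$. Then
\[
R^c\subset E^{(0)}\subset E^{(1)}\subset\dots\subset\Delta^{-1}R^c .
\]
A strict inclusion raises the first Chern class, so $E^{(b)}=E^{(b+1)}$ for some $b\le c\deg\Delta$. Call this module $E$. Its sheaf $\mathscr G$ has bounded complexity. By Remark~\ref{R:bounded} there is a bounded $\ell\ge1$ with $\sum_lh^1\mathscr G(l)\le\ell$. We have $\eps(E)\subset R$ because $R$ is normal, and then $\eps(E)\subset\fp$ because $\Delta\notin\fp$.

Define $\nabla_{ij}$ on $\operatorname{Frac}(R)^c$ by the Leibniz rule and $\nabla_{ij}e_l=\rho(\delta_{ij}g_l)$. Then $\eps\nabla_{ij}=\delta_{ij}\eps$. The commutators of the $\nabla_{ij}$ and the left side of \eqref{eq:cyc} are linear operators, and they kill each $e_l$ by the injectivity of $\eps$. So they vanish. For the same reason $\nabla_{ij}\rho(u)=\rho(\delta_{ij}u)\in E^{(b+1)}=E$ when $\deg u\le D+b$. Thus $\nabla_{ij}$ preserves $E$ in codimension $1$, and hence preserves $E$. So $E$ has a connection compatible with $\eps$.

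Let $H_m\subset\PP^r_K$ be the scheme $\lambda^m=0$, with coordinate ring $R[\lambda]/(\lambda^m)$. Let $\partial_i$, $\nabla_{ij}$ and $\eps$ act coefficientwise on polynomials in $\lambda$. On the open set $x_i\ne0$,
\[
\tau_i=\exp(\lambda\partial_i/x_i)
\]
is a ring automorphism equal to the identity modulo $\lambda$. It fixes $x_0,\dots,x_N$ and sends $\sum t_jx_j$ to $x_r$. So $\tau_i(\bar F)=F$ for $F\in S$, and $\tau_i$ carries $\fp$ into the ideal generated by $I_X$. Moreover $\tau_i^{-1}\tau_j=\exp(\lambda\delta_{ij}/x_ix_j)$.

On $x_i\ne0$, let a function $\phi$ on $H_m$ act on $\bigoplus_{0\le a<m}\lambda^a\mathscr G(-a)$ as multiplication by $\tau_i^{-1}(\phi)$. The maps $\exp(\lambda\nabla_{ij}/x_ix_j)$, from the $j$-th of these sheaves to the $i$-th, are linear by the Leibniz rule. They satisfy the cocycle condition by commutativity and \eqref{eq:cyc}. We obtain coherent sheaves $\mathscr G_m$ on $H_m$, with $\mathscr G_1=\mathscr G$ and exact sequences
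\[
0\to\mathscr G(-m)\to\mathscr G_{m+1}\to\mathscr G_m\to0 .
\]
In particular the image of $H^0\mathscr G_m(l)$ in $H^0\mathscr G(l)=E_l$ has codimension at most $\ell$, for all $l$ and $m$.

The maps $\tau_i\circ\eps$ glue to a map $\mathscr G_m\to\sI_X\sO_{H_m}(s)$. If $m>s+l$, a section of $\sI_X\sO_{H_m}(s+l)$ is a form of degree $s+l$ on $\PP^r_K$ that vanishes on the divisor cut on $X$ by $\lambda^m$. By B\'ezout's theorem it vanishes on $X$. Therefore the elements of $E_l$ whose image under $\eps$ lifts form a subspace of codimension at most $\ell$.

Since $u=\eps(\rho(u))$ with $\rho(u)\in E$, the space in the statement has codimension at most $\ell$ in $R_\ell$. On the other hand, since $N\ge2$, the multiples of a nonconstant form have codimension at least $\ell+1$.
\end{proof}

We can now describe the varieties of nearly extremal degree.

\begin{theorem}\label{T:structure}
Given $r$ and $\kappa$, there are $b$ and $s_0$ with the following property. If $s\ge s_0$ and $X$ satisfies \eqref{eq:hyp}, then there are an admissible sheaf $\sE$ on $\PP^r$, of rank $c$ and complexity at most $b$, and a map $\eps\colon\sE\to\sI_X(s)$ such that:
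\begin{enumerate}
\item at the generic point of $X$, the sheaf $\sE$ is free and $\eps$ is surjective;
\item $\eps$ induces isomorphisms $H^0\sE\cong H^0\sI_X(s)$ and $H^0\sE_H\cong H^0\sI_Y(s)$.
\end{enumerate}
In particular $d\le P_\sE(s)$.
\end{theorem}
\begin{proof}
By Lemma~\ref{L:lift} there are nonzero $a_i\in R_\ell$ such that the forms $a_ig_i$ lift. By Proposition~\ref{P:key}(1) we have $a_i\notin\fp$, so these forms generate $\fp R_\fp$. Hence there are $G_1,\dots,G_c\in I_X$, of degree $D'=s+J+\ell$, whose restrictions generate $\fp R_\fp$. By flatness the $G_i$ generate $I_X$ at the generic point of $X$.

Apply Proposition~\ref{P:key} to $I_X\subset S$ and the $G_i$, obtaining new $\Delta$ and $\rho$. Let
\[
\sE\subset\Delta^{-1}\sO(-J-\ell)^c
\]
be the reflexive hull of the sheaf generated by the $\rho(F)$, for $F\in I_X$ of degree $\le D'$. Let $\eps$ be given by the $G_i$. As before, $\sE$ has bounded complexity and $\eps$ maps it to $\sI_X(s)$. It equals $\sO(-J-\ell)^c$ outside $V(\Delta)$, which gives (1).

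By Proposition~\ref{P:key}(1), applied to the $G_i$ and to the $\bar G_i$, the map $\eps$ is injective on $H^0\sE(l)$ and on $H^0\sE_H(l)$ for bounded $l$. By construction it maps $H^0\sE$ onto $(I_X)_s$.

Let $f\in\fp_s$. For each nonzero $a\in R_\ell$ such that $af$ lifts, there is $w_a\in H^0\sE_H(\ell)$ with $\eps(w_a)=af$. By injectivity $a'w_a=aw_{a'}$, so the rational section $w=w_a/a$ does not depend on $a$. The forms $a$ have no common factor. So $w$ is regular in codimension $1$, hence everywhere, and $\eps(w)=f$. This proves (2).

Since $\eps$ commutes with derivatives, it maps $\sF_J$ onto the sheaf of $\fa_J(s)$, and $\fa_J$ generates $\fp R_\fp$. At the generic point of $Y$, the map $\eps$ identifies the fibre of $\sE_H$ with the conormal space. By Nakayama's lemma $\sF_J=\sE_H$ there, so $\sE$ is admissible. The last assertion is Lemma~\ref{L:P}(1).
\end{proof}

The converse also holds.

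\begin{proposition}\label{P:converse}
Let $\sE$ be an admissible sheaf of rank $c$, with $2\le c<r$, that has a sporadic section. For every $s\gg0$ there is an $s$-maximal integral variety of codimension $c$ and degree $P_\sE(s)$ with a sporadic zero of degree $s$.
\end{proposition}
\begin{proof}
Here bounded means independent of $s$. Let $X$ be the closure of the variety given by Lemma~\ref{L:P}(2). Fix $m$ with $\sE(m)$ globally generated, and choose sections $e_1,\dots,e_c$ of $\sE(m)$ that form a basis at the generic point of $X$. Proposition~\ref{P:key} applies to the forms $\eps(e_i)$, both on $\PP^r$ and on $H$.

In particular $Y$ lies on no hypersurface of bounded degree. So it is not contained in the support of $\sE_H/\sF_j$, for a fixed $j$ such that $\sF_j$ has rank $c$. Hence $\fa_j$ generates $\fp R_\fp$, and $X$ is $s$-maximal. The determinant of the $e_i$ has bounded degree and multiplies $\sE$ into their span. So $\eps$ is injective on $H^0\sE_H$, by Proposition~\ref{P:key}(1).

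Let $F\in(I_X)_s$. By Proposition~\ref{P:key}(2), $F=\eps(w)$ for a rational section $w$ of $\sE$ with denominator $\Delta$. The reflexive hull $\sE'$ of $\sE+\sO w$ has bounded complexity and agrees with $\sE$ at the generic point of $X$, and $\eps$ extends to it. By Lemma~\ref{L:P}, $P_\sE(s)=\deg X\le P_{\sE'}(s)$. For $s\gg0$ this forces $c_1(\sE')\le c_1(\sE)$, so $\sE'=\sE$ and $w\in H^0\sE$.

Thus $H^0\sE$ maps onto $(I_X)_s$. Together with the injectivity on $H^0\sE_H$, this shows that a sporadic section of $\sE$ gives a sporadic zero of $X$.
\end{proof}

We come to the two main results.

\begin{theorem}\label{T:poly}
Let $n\ge1$, $c\ge2$ and $r=n+c\ge4$. There is a monic polynomial $P_{n,c}\in\mathbb Z[s]$ of degree $c$ with the following property. For every $s\gg0$, the largest degree of an $s$-maximal integral variety of dimension $n$ in $\PP^r$ with a sporadic zero of degree $s$ is exactly $P_{n,c}(s)$. If $n\ge2$, then
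\[
P_{n,c}(s)=s^c-\kappa_{n,c}s^{c-1}+\cdots,\qquad1\le\kappa_{n,c}\le n-1 .
\]
\end{theorem}
\begin{proof}
Take $b$ from Theorem~\ref{T:structure} with $\kappa=n$, and enlarge it so that the sheaf of Example~\ref{ex:sheaf} has complexity at most $b$. Consider the admissible sheaves of rank $c$ and complexity at most $b$ that have a sporadic section. By Lemma~\ref{L:P} they give finitely many polynomials $P_\sE$. Let $P_{n,c}$ be the one that is eventually largest.

By Proposition~\ref{P:converse}, the degree $P_{n,c}(s)$ occurs for $s\gg0$. By Example~\ref{ex:sheaf}, the coefficient of $s^{c-1}$ in $P_{n,c}$ is at least $1-n$. So a variety of larger degree would satisfy \eqref{eq:hyp}, and Theorem~\ref{T:structure} would give a sheaf in our family with $P_\sE(s)>P_{n,c}(s)$. This is impossible for $s\gg0$.

If $n\ge2$, Theorem~\ref{T:sheaves} shows that an admissible sheaf of rank $c$ with $c_1\le0$ is trivial, so it has no sporadic section. Hence $\kappa_{n,c}\ge1$.
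\end{proof}

\begin{theorem}\label{T:curves}
For every $r\ge4$ there is $s_0(r)$ such that, for $s\ge s_0(r)$, every $s$-maximal integral curve $X\subset\PP^r$ satisfies
\begin{equation}\label{eq:main}
\deg X\le\sum_{j=0}^{\lfloor(r-1)/2\rfloor}s^{r-1-2j}.
\end{equation}
If equality holds, then outside a finite set $X$ is the zero scheme of a map $\sN_\omega\to\sO(s)$, where $\omega$ has the maximal rank $2\lfloor(r+1)/2\rfloor$.
\end{theorem}
\begin{proof}
Here $c=r-1$, and we can assume that $d>s^c$. Let $\sE$ be given by Theorem~\ref{T:structure} with $\kappa=0$. Then $P_\sE(s)>s^c$. So $\sE$ is not trivial and, since the coefficients of $P_\sE$ are bounded, $c_1(\sE)\le0$. By Theorem~\ref{T:sheaves}, $\sE\cong\sN_\omega$. Lemma~\ref{L:count} gives \eqref{eq:main}, with strict inequality unless $\omega$ has maximal rank.

If $\omega$ has maximal rank, $\PP(\ker\omega)$ is empty or a point. On a general hyperplane, $\sN_\omega^\vee$ is then a bundle with total Chern class $(1-\eta^2)^{-1}$, so $c_{r-1}(\sN_\omega^\vee(s))$ is the right side of \eqref{eq:main}. Moreover $\sN_\omega^\vee(1)$ is globally generated, because the solutions of $\omega(x,\theta)=0$ are generated by $\ker\omega$ and the Koszul relations. If equality holds, (B2) shows that $\eps$ has no zeros on that hyperplane other than the points of $X$.
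\end{proof}

\begin{corollary}\label{C}
Let $r\ge4$, let $s$ be large with respect to $r$, and let $C\subset\PP^r$ be an integral curve of degree greater than $s^{r-1}+s^{r-3}+\cdots$. Then one of the following holds:
\begin{enumerate}
\item every hypersurface of degree $s$ containing $C\cap H$ lifts to one containing $C$;
\item $C$ lies on an integral variety $W$ of codimension $c$, with $2\le c\le r-2$ and $\deg W\le P_{r-c,c}(s)<s^c$, such that $H^0\sI_{W\cap H}(s)=H^0\sI_{C\cap H}(s)$.
\end{enumerate}
\end{corollary}
\begin{proof}
If (1) fails, take $W$ as in Remark~\ref{R:max}. It is not a curve, by Theorem~\ref{T:curves}, and Theorem~\ref{T:poly} bounds its degree.
\end{proof}

For $r=3$ the second alternative is empty, and the statement becomes the theorem of Laudal, Gruson and Peskine. We conclude by checking that \eqref{eq:main} cannot be improved for any $s\ge2$.

\begin{example}\label{ex:sharp}
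Let $r\ge4$ and $s\ge2$, and let $\omega$ have maximal rank. Let $\theta$ be a general vector of forms of degree $s$ with $\omega(x,\theta)=0$. Since $\sN_\omega^\vee(1)$ is globally generated, the proof of Lemma~\ref{L:P}(2) works with $m=1$. So outside $\PP(\ker\omega)$ the forms $x_i\theta_j-x_j\theta_i$ define a smooth irreducible curve, whose closure $X$ has degree $s^{r-1}+s^{r-3}+\cdots$.

By Example~\ref{ex:sheaf}, the form $\bar\theta_r-\sum t_i\bar\theta_i$ of degree $s$ and its first derivatives generate the ideal sheaf of $Y$. So $X$ is $s$-maximal. Since $\deg X>s^{r-1}$, Remark~\ref{R:max} shows that it has a sporadic zero of degree $s$. Therefore
\[
P_{1,r-1}(s)=s^{r-1}+s^{r-3}+s^{r-5}+\cdots.
\]
In particular, for large $s$ the sharp bound is $s^3+s$ in $\PP^4$ and $s^4+s^2+1$ in $\PP^5$.
\end{example}

\end{document}
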